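\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\restatedname}{}
\newtheorem*{restated}{\restatedname}
\newenvironment{restate}[2]{\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
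\DeclareMathOperator{\im}{im}

\title{A commutation relation for free projective geometries\\ over finite chain rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lavi (arXiv:2611.16443) decomposed the adjacency matrix of the free projective
geometry over a finite chain ring into explicit blocks, and deduced that the
geometries over $\mathbb{Z}/p^r$ and $\mathbb{F}_p[t]/(t^r)$ are isospectral on
every set of levels. That proof rests on the Hecke algebra eigenvalues of Bader and
Onn and on the dimension formula of Onn and Stokman. We give a short elementary
proof which uses neither. The commutator of the up and down operators of the
geometry only connects submodules which are congruent modulo the maximal ideal,
and on each congruence class it is a convolution on an additive group of matrices.
Once it is diagonalized by characters, the classical argument for subspaces over a
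field gives all the blocks, and their multiplicities are found by counting
matrices. We also prove directly that, on two or more levels, the graphs determine
the characteristic of the ring.
\end{abstract}

\section{Introduction}\label{sec:intro}

The inclusion matrices between subspaces of $\mathbb{F}_q^{\,d}$ are governed by
one identity: on each level, the commutator of the up and down operators is a
scalar. Replacing the field by a ring such as $\mathbb{Z}/p^r$, and subspaces by
free submodules, gives the \emph{free projective geometries}, which arise as
geodesic spheres in Bruhat--Tits buildings \cite{KP22,LP25}. Lavi \cite{Lav26}
recently reduced their adjacency matrices to explicit blocks of size at most $d-1$,
and thereby proved the isospectrality conjecture of \cite{LP25}.

This paper gives a simpler proof of these results, in the same generality. Over a
chain ring the commutator is no longer a scalar. However, additive characters
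split all the levels simultaneously into pieces, and on each piece the identity of
the field case holds up to a constant factor (Proposition~\ref{prop:comm}). The
blocks, their entries and their multiplicities all follow from this.

\subsection{The setting}

We keep the notation of \cite{Lav26}. Fix $d\ge3$, $r\ge1$, and
$\cO_r=\cO/\fp^r$, where $\fp$ is a nonzero prime of a Dedekind domain $\cO$ with
$|\cO/\fp|=q$. Put $V=\cO_r^{\,d}$ and $G=GL_d(\cO_r)$. The \textbf{level} $\cX_n$
consists of the free submodules of $V$ of rank $n$, called \textbf{$n$-spaces}.
Its size is
\[
S^{\,d}_n=\binom dn_q\,q^{(r-1)n(d-n)} .
\]
For $\varnothing\ne S\subseteq\{1,\dots,d-1\}$, the graph $\cX_S$ has vertex set
$\bigsqcup_{n\in S}\cX_n$, its edges are the strict inclusions, and $A_S$ is its
adjacency matrix. We abbreviate $\cX_{\{m,n\}}$ to $\cX_{m,n}$. The choice
$S=\{1,\dots,d-1\}$ gives the free projective geometry
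$\mathbb{P}^{d-1}_{fr}(\cO_r)$, with adjacency matrix $A$. For $m\le n$, let
$M_{mn}$ be the $\cX_m\times\cX_n$ inclusion matrix.

\begin{definition*}[signatures and blocks]
A \textbf{signature} is a partition $\lambda$, possibly empty, with $k\le d/2$
parts, each at most $r$. Put $s=\max(k,1)$ and $\sigma(\lambda)=2rk-|\lambda|$.
The \textbf{band} of $\lambda$ is $\{s,\dots,d-s\}$. For $n$ in the band let
\begin{equation}\label{eq:w}
w^{(\varnothing)}_n=S^{\,d-1}_{n-1}S^{\,n}_1,\qquad
w^{(\lambda)}_n=S^{\,d-2s}_{n-s}\,q^{(n-s)\sigma(\lambda)}\quad(\lambda\ne\varnothing).
\end{equation}
The \textbf{block} $B^{(\lambda)}$ has rows and columns indexed by the band,
vanishes on the diagonal, and has
\begin{equation}\label{eq:B}
B^{(\lambda)}_{mn}=B^{(\lambda)}_{nm}
=S^{\,n-s}_{m-s}\sqrt{w^{(\lambda)}_n/w^{(\lambda)}_m}\qquad(m<n).
\end{equation}
\end{definition*}

\subsection{Main results}

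The first statement combines Theorems 4.4, 6.15 and 7.1 of \cite{Lav26}.

\begin{restate}{Theorem}{thm:blocks}[block decomposition]
There are pairwise non-isomorphic irreducible representations $\chi_\lambda$ of
$G$, indexed by the signatures, with the following properties.
\begin{enumerate}
\item For $1\le n\le d-1$, $\ell^2(\cX_n)$ is the sum of one copy of each
$\chi_\lambda$ whose band contains $n$.
\item For $n$ in the band of $\lambda$, the operator $M_{sn}M_{sn}^\T$ acts on the
copy of $\chi_\lambda$ in $\ell^2(\cX_s)$ by $w^{(\lambda)}_n$.
\item For every $\varnothing\ne S\subseteq\{1,\dots,d-1\}$,
\[
\Spec(A_S)=\biguplus_\lambda\ \dim\chi_\lambda\cdot
\Spec\bigl(B^{(\lambda)}|_S\bigr),
\]
where $B^{(\lambda)}|_S$ is the principal submatrix, possibly empty, on the levels
of the band which belong to $S$.
\end{enumerate}
\end{restate}

The accompanying assertions on the middle level and the spectral radius are
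Corollary~\ref{cor:perron}. The multiplicities come out of the same argument.
Write $\lambda'$ for the conjugate partition, $t=1/q$, and
$(t)_j=\prod_{i=1}^j(1-t^i)$.

\begin{restate}{Theorem}{thm:dim}[multiplicities]
For every signature $\lambda$,
\[
\dim\chi_\lambda=q^{\,d|\lambda|-\sum_j(\lambda'_j)^2}\,
\frac{(1-t^{\,d+1-2\lambda'_1})\,(t)_d}
{(t)_{d+1-\lambda'_1-\lambda'_2}\,\prod_{j\ge1}(t)_{\lambda'_j-\lambda'_{j+1}}} .
\]
\end{restate}

Since $\sum_j(\lambda'_j)^2=\sum_i(2i-1)\lambda_i$, this is the formula of
\cite{OS06} quoted in \cite[Thm.~5.1]{Lav26}. The last result is
\cite[Thm.~7.6]{Lav26}.

\begin{restate}{Theorem}{thm:iso}[isospectral non-isomorphic geometries]
The spectrum of $\cX_S$ depends on the ring only through $q$ and $r$. If $p$ is
prime, $r\ge2$ and $|S|\ge2$, then the isospectral graphs
$\cX_S(\mathbb{Z}/p^r)$ and $\cX_S(\mathbb{F}_p[t]/(t^r))$ are not isomorphic.
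\end{restate}

\subsection{Relation to previous work}

The three statements above are known; our contribution is their proof. The
representations $\ell^2(\cX_n)$ were studied by Hill \cite{Hil94} and by Bader and
Onn \cite{BO12}. In \cite{Lav26} the numbers $w^{(\lambda)}_n$ with $n\le d/2$ are
taken from the eigenvalue formula for the cellular basis in \cite{BO12}. The
remaining ones require a self-duality theorem for the constituents and, for odd
$d$, a further computation in the cellular basis. The multiplicities are quoted
from Onn and Stokman \cite{OS06}, who obtain them by degenerating quantum
dimensions, and non-isomorphism is deduced from the rigidity theorems of
\cite{LP25}.

None of these ingredients is used here. We need only Smith normal form, characters
of finite abelian groups, Schur's lemma, the Perron--Frobenius theorem, and the
order of the automorphism group of a finite $\cO_r$-module. In particular,
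Theorem~\ref{thm:dim} and Remark~\ref{rem:labels} supply the direct computation of
the dimensions requested in \cite[Problem~2]{BO12}.

Several of our tools are borrowed. The passage from a commutation relation to
orthogonal ladders (Section~\ref{sec:ladders}) is the standard
$\mathfrak{sl}_2$ method for posets, as in Proctor \cite{Pro82} and Terwilliger
\cite{Ter90}. For $r=1$, Srinivasan \cite[\S\S2, 4]{Sri11} derives the singular
values and an explicit block form from the commutator in this way; see also Lew
\cite{Lew24}. Grouping the characters of a matrix space by rank goes back to
Delsarte \cite{Del78}, and the central elements of Section~\ref{sec:types} are
modelled on the character formula of the orbit method \cite{How77}. The orbit
count of Lemma~\ref{lem:pairs} is known \cite[Cl.~2.2]{BO12}.
Section~\ref{sec:subgraphs} combines Gallai's forcing rule for comparability
graphs \cite{Gal67} with von Staudt's construction of addition, and like
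\cite{LP25} it reconstructs part of the geometry from two levels. The operators
$M_{mn}$ also appear, as Radon transforms, in Alesker's work on Lefschetz
properties of non-archimedean valuations \cite{Ale26}. What we believe to be new
is the splitting and the commutation relation of Section~\ref{sec:comm} for
$r\ge2$.

\subsection{Organization}

After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:comm} proves
the commutation relation. Section~\ref{sec:const} uses it to construct the
representations $\chi_\lambda$ and to find their dimensions, and
Section~\ref{sec:blocks} reads off the blocks. Section~\ref{sec:subgraphs} treats
non-isomorphism.

\section{Preliminaries}\label{sec:prelim}

\emph{Modules.} Let $\pi$ generate the maximal ideal of $\cO_r$, and let a bar
denote reduction modulo $\pi$. An element of a free module is \textbf{primitive}
if its reduction is nonzero. We use the following consequences of Smith normal
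form over $\cO_r$. Every $n$-space is a direct summand of $V$, with free quotient.
The orthogonal complement $N\mapsto N^\perp$ for the standard bilinear form is an
inclusion-reversing involution on submodules, taking $\cX_n$ to $\cX_{d-n}$. Every
finite module is isomorphic to $\bigoplus_i\cO/\fp^{\mu_i}$ for a unique partition
$\mu$, its \textbf{type}, and then it has $q^{|\mu|}$ elements. The \textbf{type
of a matrix} is the type of its image. We write $[n]=(q^n-1)/(q-1)$ for all
$n\in\mathbb{Z}$.

\emph{Operators.} It is convenient to include the levels $\cX_0=\{0\}$ and
$\cX_d=\{V\}$. Put $H_n=\ell^2(\cX_n)$ for $0\le n\le d$, and $H_n=0$ otherwise.
On $\bigoplus_nH_n$, the \textbf{up operator} $E$ is given by
$M_{n,n+1}^\T\colon H_n\to H_{n+1}$, and the \textbf{down operator} $F$ is its
adjoint. Both commute with $G$. The $m$-spaces between a $k$-space $U$ and an
$n$-space $W\supseteq U$ correspond to the $(m-k)$-spaces of $W/U$, so
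\begin{equation}\label{eq:comp}
M_{km}M_{mn}=S^{\,n-k}_{m-k}\,M_{kn}\qquad(k\le m\le n).
\end{equation}

\emph{Congruence classes.} If $X$ is a matrix over $\cO_{r-1}$, then $\pi X$ is a
well-defined matrix over $\cO_r$, and it determines $X$. (For $r=1$, $\cO_{r-1}$
is the zero ring; this case needs no separate treatment.) Two $n$-spaces are
\textbf{congruent} if they have the same image in $\overline V$, so there are
$\binom dn_q$ congruence classes. For each class, fix a basis of $V$ whose first
$n$ vectors span a member of the class. In this basis the members of the class are
\begin{equation}\label{eq:chart}
U_X=\im\iota_X=\ker\rho_X,\qquad
\iota_X=\begin{pmatrix}I_n\\ \pi X\end{pmatrix},\qquad
\rho_X=\begin{pmatrix}-\pi X&I_{d-n}\end{pmatrix},
\end{equation}
one for each $(d-n)\times n$ matrix $X$ over $\cO_{r-1}$. This explains the
formula for $S^{\,d}_n$. Note that $\rho_X\iota_{X'}=\pi(X'-X)$.

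\emph{Characters.} Fix an additive character $\psi$ of $\cO_{r-1}$ which is
nontrivial on every nonzero ideal; one exists because the ideals form a chain. The
characters of the additive group of $a\times b$ matrices over $\cO_{r-1}$ are then
$X\mapsto\psi(\tr\xi X)$, one for each $b\times a$ matrix $\xi$.

\begin{lemma}\label{lem:pairs}
For $1\le m\le d-1$, the number of $G$-orbits on $\cX_m\times\cX_m$ is at most the
number of signatures. For $m<n\le d-1$ the graph $\cX_{m,n}$ is connected.
\end{lemma}

\begin{proof}
Let $U,U'\in\cX_m$. Take a basis with $U=\langle e_1,\dots,e_m\rangle$, and write
$U'$ as the column span of
$\bigl(\begin{smallmatrix}P\\Q\end{smallmatrix}\bigr)$, with $P$ of size
$m\times m$. The rows of $\overline P$ and $\overline Q$ span $\mathbb{F}_q^m$.
Complete a maximal independent set of rows of $\overline P$ to a basis using rows
of $\overline Q$, and add these rows of $Q$ to the remaining rows of $P$, one to
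each. This change of coordinates preserves $U$ and makes $P$ invertible. Now $U'$
is the column span of $\bigl(\begin{smallmatrix}I\\ \Delta\end{smallmatrix}\bigr)$
with $\Delta=QP^{-1}$, and a block diagonal change of coordinates puts $\Delta$ in
Smith normal form. This form is determined by its type, which is a signature. The
first claim follows.

Replacing the diagonal entries of $\Delta$ by $0$, one at a time, leads from $U'$
to $U$. Two consecutive $m$-spaces in this sequence lie in a common $(m+1)$-space,
hence in a common $n$-space. This proves the second claim.
\end{proof}

\section{Types and the commutation relation}\label{sec:comm}

\subsection{Splitting the levels by type}\label{sec:types}

Given a congruence class in $\cX_n$ and an $n\times(d-n)$ matrix $\xi$ over
$\cO_{r-1}$, define the \textbf{wave} $\omega_\xi\in H_n$ by
\[
\omega_\xi(U_X)=\psi(\tr\xi X)
\]
on that class, and by $0$ elsewhere. The waves of all the classes form an
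orthogonal basis of $H_n$. Thus $H_n=\bigoplus_\mu H_n^\mu$, where $H^\mu_n$ is
spanned by the waves with $\xi$ of type $\mu$. Here and below, $\mu$ ranges over
the partitions with all parts at most $r-1$.

\begin{lemma}\label{lem:types}
The spaces $H^\mu_n$ are $G$-invariant, and $E$ and $F$ preserve
$\bigoplus_nH_n^\mu$.
\end{lemma}

\begin{proof}
It suffices to find a central element $z$ of the group algebra $\mathbb{C}[G]$
which acts on every $H_n$ as the orthogonal projection onto $H^\mu_n$. By Fourier
inversion there is a unique function $\varepsilon$ on the $d\times d$ matrices
over $\cO_{r-1}$ such that, for every such matrix $\Xi$,
\begin{equation}\label{eq:eps}
\sum_Y\varepsilon(Y)\,\psi(-\tr\Xi Y)=
\begin{cases}1&\text{if $\Xi$ has type $\mu$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Conjugation preserves types, so $\varepsilon$ is invariant under conjugation.
Hence
\[
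z=\sum_Y\varepsilon(Y)\,g_Y\in\mathbb{C}[G],\qquad g_Y=I+\pi Y\in G,
\]
is central, and has the same expression in every basis of $V$.

Each $g_Y$ preserves every congruence class. Within a class, $g_YU_{X'}=U_X$ means
$\rho_X(I+\pi Y)\iota_{X'}=0$, that is, $X-X'-\rho_XY\iota_{X'}=0$ over
$\cO_{r-1}$. Detect this equation by characters. If $C$ is the size of the class,
the matrix entries of $z$ are
\[
z(U_X,U_{X'})=\frac1C\sum_\xi\psi\bigl(\tr\xi(X-X')\bigr)
\sum_Y\varepsilon(Y)\,\psi(-\tr\iota_{X'}\xi\rho_XY).
\]
Over $\cO_{r-1}$, $\rho_X$ is surjective and $\iota_{X'}$ is injective, so
$\iota_{X'}\xi\rho_X$ has the same type as $\xi$. By \eqref{eq:eps}, the entry is
therefore $C^{-1}\sum\omega_\xi(U_X)\,\omega_{-\xi}(U_{X'})$, summed over the
$\xi$ of type $\mu$. This is the entry of the projection onto $H^\mu_n$.
\end{proof}

\subsection{The commutator}

\begin{proposition}[commutation relation]\label{prop:comm}
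For $0\le n\le d$, the operator $FE-EF$ acts on $H_n^\mu$ by the scalar
\[
c_\mu\bigl([d-n]-[n]\bigr),\qquad\text{where}\quad c_\mu=q^{(r-1)(d-1)-|\mu|}.
\]
\end{proposition}

\begin{proof}
For $U,U'\in\cX_n$ let $\theta\colon U'\to V/U$ be the natural map. Consider its
\emph{factorizations} $\theta=vf$, that is, the pairs $v\in V/U$,
$f\in\operatorname{Hom}(U',\cO_r)$ with $\theta(x)=f(x)v$ for all $x$.

The entry $FE(U,U')$ counts the $(n+1)$-spaces containing $U+U'$, or equivalently
the $1$-spaces of $V/U$ containing $\im\theta$. Each has $|\cO_r^\times|$
generators $v$, and $v$ determines $f$. So $|\cO_r^\times|\,FE(U,U')$ is the
number of factorizations with $v$ primitive. The entry $EF(U,U')$ counts the
$(n-1)$-spaces in $U\cap U'=\ker\theta$. Each is the kernel of $|\cO_r^\times|$
primitive functionals $f$, and $f$ determines $v$. So $|\cO_r^\times|\,EF(U,U')$
is the number of factorizations with $f$ primitive. Passing to complements in the
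set of all factorizations,
\begin{equation}\label{eq:diff}
|\cO_r^\times|\,(FE-EF)(U,U')
=\#\{(v,f):vf=\theta,\ \overline f=0\}-\#\{(v,f):vf=\theta,\ \overline v=0\}.
\end{equation}

If $U$ and $U'$ are not congruent, then $\overline\theta\ne0$ and both terms
vanish. Otherwise $U=U_X$ and $U'=U_{X'}$, and $\theta$ has the matrix
$\rho_X\iota_{X'}=\pi(X'-X)$. Let $\nu$ be the number of ways to write $X'-X=ab$
with a column $a\in\cO_{r-1}^{\,d-n}$ and a row $b\in\cO_{r-1}^{\,n}$. In the first
term of \eqref{eq:diff}, $f=\pi b$ and $v$ is any of the $q^{d-n}$ lifts of $a$.
In the second, $v=\pi a$ and $f$ is any of the $q^n$ lifts of $b$. As
$|\cO_r^\times|=q^{r-1}(q-1)$, we get
\[
(FE-EF)(U_X,U_{X'})=q^{1-r}\bigl([d-n]-[n]\bigr)\,\nu .
\]
So the commutator is a convolution on each class. It multiplies a wave
$\omega_\xi$ of type $\mu$ by $q^{1-r}([d-n]-[n])$ times
\[
\sum_{a,b}\psi(\tr\xi ab)=\sum_a\sum_b\psi(b\,\xi a)
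=q^{(r-1)n}\,|\ker\xi|=q^{(r-1)d-|\mu|}.\qedhere
\]
\end{proof}

\section{The constituents and their dimensions}\label{sec:const}

Let $\lambda$ be a signature with $k$ parts, and let
$\mu=(\lambda_1-1,\dots,\lambda_k-1)$, with zeros omitted. The map
$\lambda\mapsto(k,\mu)$ is a bijection onto the pairs in which $0\le k\le d/2$ and
$\mu$ has at most $k$ parts, each at most $r-1$. We define $\chi_\lambda$ to be
the representation of $G$ on
\[
P_\lambda=H_k^\mu\cap\ker F .
\]
In particular $P_\varnothing=H_0$, and $\chi_\varnothing$ is trivial.

\subsection{The ladders}\label{sec:ladders}

\begin{proposition}\label{prop:ladder}
Let $\lambda$ be a signature with $k$ parts. For $k\le n\le d-k$ put
$v_n=S^{\,d-2k}_{n-k}q^{(n-k)\sigma(\lambda)}$. Then
\[
J_n=v_n^{-1/2}M_{kn}^\T\colon P_\lambda\to H_n
\]
is a $G$-equivariant isometric embedding, while $M_{kn}^\T P_\lambda=0$ for
$n>d-k$. Each $H_n$ is the orthogonal sum of the spaces $J_nP_\lambda$, over the
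signatures with $k\le n\le d-k$.
\end{proposition}

\begin{proof}
Fix $\mu$, and write $P_k=H_k^\mu\cap\ker F$ for all $0\le k\le d$. Since $F$ is
adjoint to $E$, Lemma~\ref{lem:types} gives $H_n^\mu=P_n\oplus EH^\mu_{n-1}$, and
so
\begin{equation}\label{eq:span}
H_n^\mu=\sum_{k\le n}E^{n-k}P_k .
\end{equation}
We claim that $FE$ acts on $E^{n-k}P_k$ by
\[
u_n=c_\mu\,q^k\,[n-k+1]\,[d-k-n].
\]
Indeed, $EF$ acts there by $u_{n-1}$: for $n=k$ both are zero, and for $n>k$ this
follows from the claim for $n-1$. The identity $[a+1][b]-[a][b+1]=[b]-[a]$ gives
$u_n-u_{n-1}=c_\mu([d-n]-[n])$, so Proposition~\ref{prop:comm} completes the
induction.

It follows that $\|E\varphi\|^2=u_n\|\varphi\|^2$ on $E^{n-k}P_k$. If $k>d/2$ then
$u_k<0$, so $P_k=0$. If $\mu$ has more than $k$ parts, then $H^\mu_k=0$. Hence only
the pairs $(k,\mu)$ which come from signatures contribute to \eqref{eq:span}, and
for these $E^{d-2k+1}P_k=0$ because $u_{d-k}=0$. The sum \eqref{eq:span} is
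orthogonal: for $\varphi\in P_k$ and $\varphi'\in P_l$ with $k<l\le n$, the claim
shows that $\langle E^{n-k}\varphi,E^{n-l}\varphi'\rangle$ is a multiple of
$\langle E^{l-k}\varphi,\varphi'\rangle$, which vanishes as $F\varphi'=0$.

It remains to compute norms. For a unit vector $\varphi\in P_\lambda$ put
$\varphi_n=M_{kn}^\T\varphi$ and $j=n-k$. By \eqref{eq:comp},
$E\varphi_n=[j+1]\,q^{(r-1)j}\varphi_{n+1}$. So $\varphi_n$ is a positive multiple
of $E^{n-k}\varphi$. Using $|\mu|=|\lambda|-k$, we find for $k\le n<d-k$ that
\[
\frac{\|\varphi_{n+1}\|^2}{\|\varphi_n\|^2}
=\frac{u_n}{[j+1]^2q^{2(r-1)j}}
=\frac{[d-2k-j]}{[j+1]}\,q^{(r-1)(d-2k-2j-1)+\sigma(\lambda)}
=\frac{v_{n+1}}{v_n}.
\]
Since $v_k=1$, this gives $\|\varphi_n\|^2=v_n$.
\end{proof}

\subsection{Dimensions}

Recall that $t=1/q$ and $(t)_j=\prod_{i=1}^j(1-t^i)$. By
\cite[Ch.~II, (1.6)]{Mac95}, a module of type $\mu$ has
$a_\mu=q^{\sum_j(\mu'_j)^2}\prod_{j\ge1}(t)_{\mu'_j-\mu'_{j+1}}$ automorphisms.

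\begin{theorem}[multiplicities]\label{thm:dim}
For every signature $\lambda$,
\[
\dim\chi_\lambda=q^{\,d|\lambda|-\sum_j(\lambda'_j)^2}\,
\frac{(1-t^{\,d+1-2\lambda'_1})\,(t)_d}
{(t)_{d+1-\lambda'_1-\lambda'_2}\,\prod_{j\ge1}(t)_{\lambda'_j-\lambda'_{j+1}}} .
\]
\end{theorem}

\begin{proof}
Let $\lambda$ correspond to $(k,\mu)$, and put $h_n=\dim H_n^\mu$. By
Proposition~\ref{prop:ladder}, $\dim\chi_\lambda=h_k-h_{k-1}$. By definition,
$h_n$ is $\binom dn_q$ times the number of $n\times(d-n)$ matrices of type $\mu$
over $\cO_{r-1}$.

Let $\mu$ have $l$ parts, so that $h_n=0$ for $n<l$, and let $l\le n\le d/2$. Fix
a module $N$ of type $\mu$. A matrix of type $\mu$ is, in exactly $a_\mu$ ways, a
surjection $\cO_{r-1}^{\,d-n}\to N$ followed by an injection
$N\to\cO_{r-1}^{\,n}$. There are $q^{(d-n)|\mu|}$ and $q^{n|\mu|}$ homomorphisms in
these two directions. The first is surjective if and only if it is so modulo
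$\pi$, and the second is injective if and only if it is so on the elements killed
by $\pi$. These conditions ask a uniformly distributed matrix over $\mathbb{F}_q$,
of size $l\times(d-n)$ or $n\times l$, to have rank $l$. They hold with
probabilities $(t)_{d-n}/(t)_{d-n-l}$ and $(t)_n/(t)_{n-l}$. As
$\binom dn_q=q^{n(d-n)}(t)_d/\bigl((t)_n(t)_{d-n}\bigr)$, we obtain
\[
h_n=\frac{q^{\,n(d-n)+d|\mu|}\,(t)_d}{a_\mu\,(t)_{n-l}\,(t)_{d-n-l}} .
\]
Consequently, including when $k=l$,
\[
h_k-h_{k-1}=h_k\Bigl(1-t^{\,d+1-2k}\,\frac{1-t^{\,k-l}}{1-t^{\,d+1-k-l}}\Bigr)
=h_k\,\frac{1-t^{\,d+1-2k}}{1-t^{\,d+1-k-l}} .
\]
Now substitute $k=\lambda'_1$, $l=\lambda'_2$ and $\mu'_j=\lambda'_{j+1}$.
\end{proof}

\section{The block decomposition}\label{sec:blocks}

\begin{theorem}[block decomposition]\label{thm:blocks}
The representations $\chi_\lambda$ are irreducible and pairwise non-isomorphic,
and the following hold.
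\begin{enumerate}
\item For $1\le n\le d-1$, $\ell^2(\cX_n)$ is the sum of one copy of each
$\chi_\lambda$ whose band contains $n$.
\item For $n$ in the band of $\lambda$, the operator $M_{sn}M_{sn}^\T$ acts on the
copy of $\chi_\lambda$ in $\ell^2(\cX_s)$ by the number $w^{(\lambda)}_n$ of
\eqref{eq:w}.
\item $\Spec(A_S)=\biguplus_\lambda\dim\chi_\lambda\cdot\Spec(B^{(\lambda)}|_S)$
for every $\varnothing\ne S\subseteq\{1,\dots,d-1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=\lfloor d/2\rfloor$, Proposition~\ref{prop:ladder} writes $H_n$ as the sum
of all the $\chi_\lambda$, and none of them is zero by Theorem~\ref{thm:dim}. The
dimension of $\operatorname{End}_GH_n$ is the number of orbits on
$\cX_n\times\cX_n$, which by Lemma~\ref{lem:pairs} is at most the number of
summands. So the projections onto the summands span $\operatorname{End}_GH_n$.
Hence the summands are irreducible and pairwise non-isomorphic.

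Part (1) is now Proposition~\ref{prop:ladder}. In (2), the operator acts by a
scalar by Schur's lemma. For $\lambda\ne\varnothing$ we have $s=k$, and the scalar
is $v_n=w^{(\lambda)}_n$. For $\lambda=\varnothing$ it is the eigenvalue on
constants, namely the product of the row sum $S^{\,d-1}_{n-1}$ and the column sum
$S^{\,n}_1$ of $M_{1n}$.

For (3), let $m<n$ lie in the band of $\lambda$. By \eqref{eq:comp},
\[
M_{mn}^\T J_m=S^{\,n-k}_{m-k}\sqrt{v_n/v_m}\;J_n=B^{(\lambda)}_{mn}J_n .
\]
For $\lambda\ne\varnothing$ the second equality is \eqref{eq:B}. For
$\lambda=\varnothing$ both coefficients equal $\sqrt{S^{\,d-m}_{n-m}S^{\,n}_m}$, by
the identity $S^{\,c}_bS^{\,b}_a=S^{\,c}_aS^{\,c-a}_{b-a}$. Also $M_{mn}^\T J_m=0$
when $n$ is above the band. The decompositions of $H_m$ and $H_n$ are orthogonal
and the maps $J$ are isometric, so taking adjoints gives
$M_{mn}J_n=B^{(\lambda)}_{mn}J_m$, and $M_{mn}J_n=0$ when $m\ge1$ is below the
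band.

Thus for a unit vector $\varphi\in P_\lambda$, the vectors $J_n\varphi$, with $n$
in $S$ and in the band, span a space on which $A_S$ acts by $B^{(\lambda)}|_S$. As
$\varphi$ runs through orthonormal bases of all the $P_\lambda$, these vectors
form an orthonormal basis of $\bigoplus_{n\in S}H_n$.
\end{proof}

\begin{corollary}\label{cor:perron}
\begin{enumerate}
\item For even $d$, the signatures with $d/2$ parts contribute the eigenvalue $0$
to $A$, with total multiplicity $|\cX_{d/2}|-|\cX_{d/2-1}|$.
\item The graph $\mathbb{P}^{d-1}_{fr}(\cO_r)$ is connected. The spectral radius
of $A$ is a simple eigenvalue, and equals the Perron root of $B^{(\varnothing)}$,
whose entries are $\sqrt{S^{\,d-m}_{n-m}S^{\,n}_m}$ for $m<n$.
\item The nonzero spectrum of $\cX_{m,n}$ consists of $\dim\chi_\lambda$ copies of
$\pm B^{(\lambda)}_{mn}$ for each $\lambda$ whose band contains $m$ and $n$.
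\end{enumerate}
\end{corollary}

\begin{proof}
The signatures in (1) have the block $(0)$, and are exactly those which occur at
level $d/2$ but not at level $d/2-1$. In (2), connectivity follows from
Lemma~\ref{lem:pairs}. The Perron vector of $B^{(\varnothing)}$ gives a positive
eigenvector of $A$, constant on each level, and the Perron--Frobenius theorem
applies. Part (3) is the case $S=\{m,n\}$ of the theorem.
\end{proof}

The contribution in (1) is what \cite{Lav26} calls the kernel. Whether any other
block can be singular is not addressed there or here.

\begin{remark}[the labels]\label{rem:labels}
Although no proof above depends on it, our labels agree with those of \cite{BO12},
which are used in \cite{OS06,Lav26}. Let $\lambda$ correspond to $(k,\mu)$, and let
$k\le n\le d/2$. By \cite[\S2.2]{BO12}, the constituent $\mathcal{U}_\lambda$ of
$H_n$ lies in the span of the indicators of the sets $\{U\in\cX_n:U\supseteq Z\}$,
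with $Z$ a submodule of type $\lambda$. Each is a multiple of $M_{kn}^\T h$, where
$h$ is the corresponding indicator on $\cX_k$. In a basis with
$Z=\langle\pi^{r-\lambda_i}e_i:i\le k\rangle$, the $k$-spaces containing $Z$ are the
$U_X$ for which the $i$-th column of $X$ is divisible by $\pi^{\mu_i}$ for all $i$.
So $h$ is a combination of waves $\omega_\xi$ in which the $i$-th row of $\xi$ is
killed by $\pi^{\mu_i}$, and the type of such a $\xi$ is contained in $\mu$. It
follows that $\mathcal{U}_\lambda\cong\chi_\kappa$ for some
$\kappa\subseteq\lambda$, and induction on $|\lambda|$ gives $\kappa=\lambda$.
\end{remark}

\section{Distinguishing the induced subgraphs}\label{sec:subgraphs}

To separate $\mathbb{Z}/p^r$ from $\mathbb{F}_p[t]/(t^r)$ it is enough to recover
the characteristic of the ring from the graph. The argument uses only
Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:char}
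Let $\cO_r$ and $\cO'_r$ have the same $q$ and $r$, and let $|S|\ge2$. If
$\cX_S(\cO_r)\cong\cX_S(\cO'_r)$, then the two rings have the same characteristic.
\end{proposition}

\begin{proof}
Let $\Phi$ be an isomorphism, and put $V'=(\cO'_r)^d$.

\emph{The order.} Give an edge the sign $+$ or $-$ according as $\Phi$ preserves
or reverses the inclusion along it. If $y,z$ are distinct non-adjacent neighbours
of $x$, then $x$ contains both or lies in both, and the same holds for their
images. So the edges $xy$ and $xz$ have the same sign. By Lemma~\ref{lem:pairs},
all edges between two levels $i<j$ then have a common sign $\epsilon_{ij}$. For
$i<j<l$ in $S$, coordinate subspaces provide an $i$-space inside a non-adjacent
pair of ranks $j,l$, and an $l$-space containing a non-adjacent pair of ranks
$i,j$. Hence $\epsilon_{ij}=\epsilon_{il}=\epsilon_{jl}$, and all edges have the
same sign.

Put $m=\min S$ and $n=\max S$; these are the levels of the minimal and the maximal
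vertices. If the sign is $+$, then $\Phi$ preserves both levels. Otherwise it
exchanges them, so $S^{\,d}_m=S^{\,d}_n$ and $m+n=d$, and we compose it with
$\perp$. In either case we may assume that $\Phi$ is a level-preserving
isomorphism $\cX_{m,n}(\cO_r)\to\cX_{m,n}(\cO'_r)$.

\emph{Sums and intersections.} Let $\cL$ be the poset of submodules of $V$ which
contain an $m$-space and lie in an $n$-space, and define $\cL'$ likewise. Every
$N\in\cL$ is the sum of its $m$-spaces: if $N=U\oplus C$ with $U\in\cX_m$, the
graphs of the homomorphisms $U\to C$ generate $N$. The same argument applied to
$N^\perp$ shows that $N$ is the intersection of the $n$-spaces containing it.

Extend $\Phi$ to $\cL$ by $\Phi N=\sum\Phi U$, summed over the $m$-spaces
$U\subseteq N$. For an $n$-space $W$ we have $N\subseteq W$ if and only if
$\Phi N\subseteq\Phi W$. So $\Phi$ embeds $\cL$ in $\cL'$ as a poset, and by
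symmetry and finiteness it is onto. Therefore $\Phi$ respects the sum and the
intersection of two members of $\cL$, whenever the result lies in $\cL$. It also
preserves $(m+1)$-spaces, since these are the $N$ for which some interval $[U,N]$,
with $U\in\cX_m$, is a chain of length $r$.

\emph{A plane.} As $m+2\le d$, we can choose spaces $K,T\subseteq V$ of ranks
$m-1$ and $3$ with $K\cap T=0$. For primitive $x\in T$ write
$\tilde x=\Phi(K+\langle x\rangle)$. If $x,y,z$ is a basis of $T$, then
$\tilde x+\tilde y$ is an $(m+1)$-space, so $\tilde x\cap\tilde y$ is an
$(m-1)$-space, and
\[
\tilde x\cap\tilde y\subseteq(\tilde x+\tilde z)\cap(\tilde y+\tilde z)=\tilde z .
\]
Fix a basis $e_0,e_1,e_2$ of $T$. By this inclusion the three intersections
$\tilde e_i\cap\tilde e_j$ are one and the same $(m-1)$-space $K'$. Every
primitive $z\in T$ forms a basis with two of the $e_i$, so $K'\subseteq\tilde z$.
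Thus $\phi(L)=\Phi(K+L)/K'$ maps the $1$- and $2$-spaces of $T$ injectively to
spaces of the same rank in $V'/K'$. It respects those sums and intersections which
are again $1$- or $2$-spaces.

\emph{Adding $1$.} Write $\phi\langle e_i\rangle=\langle f_i\rangle$. The $f_i$
are independent. Indeed, a relation $\sum a_if_i=0$ puts $a_0f_0$ in
$\langle f_0,f_1\rangle\cap\langle f_1,f_2\rangle=\langle f_1\rangle$, so $a_0=0$
because $\langle f_0,f_1\rangle$ is a $2$-space; likewise $a_1=a_2=0$. The
$1$-space $\phi\langle e_0+e_2\rangle$ spans $\langle f_0,f_2\rangle$ together
with either $f_0$ or $f_2$, so it is generated by a combination of $f_0,f_2$ with
unit coefficients. The same applies to $\phi\langle e_1-e_2\rangle$ and $f_1,f_2$.
After rescaling $f_0$ and $f_1$,
\[
\phi\langle e_0+e_2\rangle=\langle f_0+f_2\rangle,\qquad
\phi\langle e_1-e_2\rangle=\langle f_1-f_2\rangle .
\]
For every integer $j$ we have
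\begin{align*}
\langle e_0+je_1+e_2\rangle&=\langle e_0+je_1,\ e_2\rangle\cap\langle e_0+e_2,\ e_1\rangle,\\
\langle e_0+(j+1)e_1\rangle&=\langle e_0+je_1+e_2,\ e_1-e_2\rangle\cap\langle e_0,\ e_1\rangle,
\end{align*}
and the same identities hold for the $f_i$. By induction,
$\phi\langle e_0+je_1\rangle=\langle f_0+jf_1\rangle$ for all $j\ge0$. Since $\phi$
is injective, $j=0$ in $\cO_r$ if and only if $j=0$ in $\cO'_r$.
\end{proof}

\begin{theorem}[isospectral non-isomorphic geometries]\label{thm:iso}
The spectrum of $\cX_S$ depends on the ring only through $q$ and $r$. If $p$ is
prime, $r\ge2$ and $|S|\ge2$, then the isospectral graphs
$\cX_S(\mathbb{Z}/p^r)$ and $\cX_S(\mathbb{F}_p[t]/(t^r))$ are not isomorphic.
\end{theorem}

\begin{proof}
The blocks in Theorem~\ref{thm:blocks} and the multiplicities in
Theorem~\ref{thm:dim} are functions of $d$, $q$, $r$ and $\lambda$. The two rings
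have characteristics $p^r$ and $p$, so Proposition~\ref{prop:char} applies.
\end{proof}

\end{document}
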